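\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\abs}[1]{\vert #1 \vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Kato Square Root Beyond Sectorial Forms]{The Kato Square Root Problem with Potential Beyond Sectorial Forms}
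\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L = -\dv(A\nabla)$ have bounded complex coefficients and Dirichlet boundary conditions on an open subset of $\R^n$, and let $V$ be any complex locally integrable function. We prove that the estimate
\[
\norm{\sqrt{L+V}\,u}_2^2 \simeq \norm{\nabla u}_2^2 + \inf_{V = \dv Z + q} \int (\abs{Z}^2 + \abs{q})\abs{u}^2
\]
holds for $L+V$ and its adjoint if and only if the resolvent equation is solvable with the usual energy bound, uniformly along the negative axis. In that case $L+V$ also has a bounded holomorphic functional calculus. The operator need not come from a sectorial form, nor even be accretive. In particular, if $A$ is elliptic and $\re V \geq 0$, then the maximal accretive operator $L+V$ and its adjoint have the same square root domain, whatever the imaginary part of $V$ may be. The proof attaches to $V$ a non-negative effective potential, and replaces coercivity by a Hardy inequality for it.
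\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^n$, $n \geq 1$, be a non-empty open set and let $A \in L^\infty(\Omega;\C^{n\times n})$. We write $H^1_0 = H^1_0(\Omega)$, denote its dual by $H^{-1}$, and put $L = -\dv(A\nabla)$. Call $A$ elliptic if there is $\kappa>0$ with
\[
\re \int_\Omega A\nabla u\cdot\nabla\bar u \geq \kappa\norm{\nabla u}_2^2, \qquad u \in H^1_0 .
\]
In \cite{K61}, T.~Kato proved that $D(T^s) = D(T^{*s})$ for every maximal accretive operator $T$ and $0<s<\frac12$, and he asked about $s = \frac12$. The answer is negative in general \cite{Li}, even when $T$ comes from a sectorial form \cite{Mc72}. For $L$ itself the following is known.

\begin{thm}[Kato Square Root, \cite{AHLMT}]
If $\Omega = \R^n$ and $A$ is elliptic, then $D(\sqrt L) = H^1(\R^n)$ and $\norm{\sqrt L u}_2 \simeq \norm{\nabla u}_2$.
\end{thm}

Now let $V \in L^1_{loc}(\Omega)$ be complex-valued. For $\Omega=\R^n$, J.~Bailey \cite{Ba} studied the estimate
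\begin{equation}\label{KP}\tag{KP}
\norm{\sqrt{L+V}\,u}_2 \simeq \norm{\nabla u}_2 + \norm{\abs{V}^{\frac12}u}_2
\end{equation}
under the G{\aa}rding inequality
\begin{equation}\label{Garding}
\re\int_\Omega \big(A\nabla u\cdot\nabla\bar u + V\abs{u}^2\big) \geq \kappa\int_\Omega\big(\abs{\nabla u}^2 + \abs{V}\abs{u}^2\big), \qquad u\in H^1_0\cap L^2(\abs V).
\end{equation}
He proved it for elliptic $A$ when $\abs{V}-\Delta$ satisfies a Riesz transform bound of some order $\alpha>1$.

Inequality \eqref{Garding} makes the form of $L+V$ sectorial, and so supplies a form domain with which $D(\sqrt{L+V})$ can be compared. Kato's question does not presuppose this. The operator $-\Delta+V$ has a natural maximal accretive realisation as soon as $\re V\geq0$ \cite{K78,BK}, and the basic examples $V = ix_1$ and $V = ix_1^3$ violate \eqref{Garding}, even after a rotation. For a rough potential of this kind there is no obvious candidate for the square root domain. If $\re V$ may be negative as well, then one also loses the functional calculus that comes with accretivity. Our purpose is to settle the problem for all of these potentials at once.

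We first fix the operator. Let
\[
\cD_0 := \{u \in H^1_0 : Vu \in L^1_{loc}(\Omega)\cap H^{-1}\}.
\]
Multiplication by $V$ on $\cD_0$ is closable as an operator from $H^1_0$ to $H^{-1}$ (Proposition \ref{prop:V}). Denote its closure by $\bV:\cD\to H^{-1}$ and set
\[
\cT := -\dv(A\nabla) + \bV : \cD \to H^{-1}.
\]
Then $L+V$ is the restriction of $\cT$ to $\{u\in\cD : \cT u\in L^2(\Omega)\}$. If $V\in L^2_{loc}$, then $\cD=\cD_0$ and $L+V$ acts in the sense of distributions. Under \eqref{Garding} it is the operator of the form.

\begin{deff}
The \emph{energy condition} holds with constant $M$ if, for every $t>0$, the map $I+t^2\cT:\cD\to H^{-1}$ is bijective and
\begin{equation}\label{E}\tag{E}
\norm{u}_2 + t\norm{\nabla u}_2 \leq M\big(\norm{f}_2+\norm{F}_2\big) \quad\text{whenever}\quad u + t^2\cT u = f + t\dv F .
\end{equation}
\end{deff}

A \emph{splitting} of $V$ is a pair $Z\in L^2_{loc}(\Omega;\C^n)$, $q\in L^1_{loc}(\Omega)$ with $V = \dv Z+q$ as distributions on $\Omega$. Define
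\[
[u]_V^2 := \inf_{V=\dv Z+q}\int_\Omega(\abs{Z}^2+\abs{q})\abs{u}^2, \qquad H^1_V := \{u\in H^1_0 : [u]_V<\infty\}.
\]
The splitting may depend on $u$, so it is not evident that $H^1_V$ is a vector space. An \emph{operator} $T$ is called sectorial if $(I+t^2T)^{-1}$ exists and is bounded uniformly in $t>0$. This is the standard condition under which $\sqrt T$ is defined, and it places no restriction on the numerical range.

\begin{thm}[Kato with Complex Potential]\label{thm:Main}
Let $\Omega\subset\R^n$ be open, $A\in L^\infty(\Omega;\C^{n\times n})$, $V\in L^1_{loc}(\Omega)$ and $T=L+V$. The following are equivalent.
\begin{enumerate}[(i)]
\item The energy condition \eqref{E} holds.
\item $T$ is sectorial, the domains of $\sqrt T$ and $\sqrt{T^*}$ lie in $H^1_0$, and on these domains $\norm{\nabla u}_2\leq C\norm{\sqrt Tu}_2$ and $\norm{\nabla v}_2\leq C\norm{\sqrt{T^*}v}_2$.
\item $T$ is sectorial, $D(\sqrt T) = D(\sqrt{T^*}) = H^1_V$, and on this space
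\begin{equation}\label{MainEst}
\norm{\sqrt{T}u}_2 \simeq \norm{\nabla u}_2 + [u]_V \simeq \norm{\sqrt{T^*}u}_2 .
\end{equation}
\end{enumerate}
When they hold, $T$ has a bounded holomorphic functional calculus. Its bound and the constants in \eqref{MainEst} depend only on $n$, $\norm{A}_\infty$ and $M$.
\end{thm}

The energy condition is automatic in the accretive case.

\begin{thm}[Kato with Accretive Potential]\label{thm:Accretive}
Suppose that $A$ is elliptic and $\re V\geq0$ or, more generally, that for some $\kappa>0$
\begin{equation}\label{G}
\re\int_\Omega\big(A\nabla\phi\cdot\nabla\bar\phi + V\abs{\phi}^2\big)\geq\kappa\norm{\nabla\phi}_2^2,\qquad \phi\in C_c^\infty(\Omega).
\end{equation}
Then $T=L+V$ is maximal accretive, $D(\sqrt T)=D(\sqrt{T^*})=H^1_V$, and \eqref{MainEst} holds with constants depending only on $n$, $\norm{A}_\infty$ and $\kappa$.
\end{thm}

Note that the imaginary part of $V$ does not enter \eqref{G}.

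\begin{rmk}
The quantity $[u]_V$ cannot be replaced by $\norm{\abs V^{1/2}u}_2$. On the real line take $V = ie^x\cos(e^x)$. The splitting $Z = i\sin(e^x)$, $q=0$ shows that $D(\sqrt{L+V}) = H^1(\R)$ for every elliptic $A$. Thus \eqref{KP} fails for $u = e^{-\abs x/4}$. On the other hand, \eqref{MainEst} reduces to \eqref{KP} for every polynomial on $\R^n$ with $\re V\geq0$, and whenever \eqref{Garding} holds (Corollary \ref{cor:KP}).
\end{rmk}

Without a form there is no self-adjoint operator to perturb from, so we construct one. The deviation of $(I+t^2T)^{-1}1$ from the constant $1$, summed over all scales, defines a non-negative effective potential $m^2$. We prove two estimates for it. The first bounds the square function of $T$ by the form of $-\Delta+m^2$. The second is the Hardy inequality
\[
\norm{mu}_2^2\lesssim\norm{\nabla u}_2^2+\norm{G}_2^2+\int\abs f\abs u \qquad\text{whenever}\quad Vu=\dv G+f .
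\]
It is found by dividing the equation by $u$, a step which is insensitive to the argument of $V$, and it takes over the role of \eqref{Garding}.

Section \ref{sec:Prelim} contains the operator theory that we need. In Section \ref{sec:Eff} we introduce $m$, state the two estimates and deduce the functional calculus from them. They are proved in Section \ref{sec:Square}. Section \ref{sec:Appl} completes the proofs of Theorems \ref{thm:Main} and \ref{thm:Accretive} and treats particular classes of potentials. Earlier work, and the origin of the ideas used, are discussed in Section \ref{sec:Lit}.

\section{Preliminaries}\label{sec:Prelim}

Functions on $\Omega$ are extended by zero to $\R^n$. The dot product and the pairing $\langle\cdot,\cdot\rangle$ of $H^{-1}$ with $H^1_0$ are bilinear, and transposes refer to this pairing.

\subsection{Sectorial Operators}

Let $T$ be sectorial on a Hilbert space and put $R_t = (I+t^2T)^{-1}$. We use the following facts from \cite{Ha}. As $t\to0$, $R_t\to I$ strongly. The operators $t\sqrt TR_t$ are uniformly bounded, $D(T)$ is a core for $\sqrt T$, and $(\sqrt T)^*=\sqrt{T^*}$.

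\begin{thm}[{\cite{Mc86}, \cite[Thm.~7.3.1]{Ha}}]\label{thm:Mc}
Let $T$ be injective and sectorial, and let $\psi(z)=z(1+z)^{-2}$. Suppose that for all $f$
\[
\int_0^\infty\big(\norm{\psi(t^2T)f}^2+\norm{\psi(t^2T^*)f}^2\big)\frac{dt}t\leq C\norm f^2 .
\]
Then $T$ has a bounded $H^\infty$-functional calculus on a sector of half-angle less than $\pi$, and
\[
\norm{\sqrt Tu}^2\simeq\int_0^\infty\norm{tTR_tu}^2\frac{dt}t,\qquad u\in D(\sqrt T).
\]
The angle and the constants depend only on $C$ and $\sup_t\norm{R_t}$.
\end{thm}

Since $\norm{TR_su}\simeq\norm{TR_tu}$ for $t\leq s\leq2t$, the last integral is comparable to
\begin{equation}\label{S}
S(u)^2:=\sum_{t\in2^\Z}t^{-2}\norm{(I-R_t)u}^2 .
\end{equation}

\subsection{The Operator $L+V$}

Let $\cB$ denote the bounded $H^1$ functions with compact support in $\Omega$. Suppose that $g=\dv G+f$ on $\Omega$, with $f,g\in L^1_{loc}$ and $G\in L^2_{loc}$. By mollification this identity can be tested against elements of $\cB$. Hence
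\begin{equation}\label{Product}
\psi g=\dv(\psi G)-G\cdot\nabla\psi+\psi f,\qquad\psi\in H^1_{loc}\cap L^\infty_{loc}.
\end{equation}
Two approximation devices will be needed.

\begin{lem}\label{lem:Trunc}
Let $u\in H^1_0(\Omega;\C^d)$. There are functions $0\leq\theta_j\leq1$ such that the components of $\theta_ju$ and $\theta_j^2u$ lie in $\cB$, $\theta_ju\to u$ in $H^1$ and almost everywhere, and $\theta_j^2u\to u$ weakly in $H^1$.
\end{lem}

\begin{proof}
Choose $0\leq w_j\in C_c^\infty(\Omega)$ tending to $\abs u$ in $H^1$ and almost everywhere. Let $\theta_j=\min\{1,w_j/\abs u\}$, with $\theta_j=1$ where $u=0$. Both $\theta_ju$ and $\theta_j^2u$ are fixed Lipschitz functions of $(u,w_j)$ and are dominated by $w_j$. So they lie in $\cB$ and are bounded in $H^1$, and they converge to $u$ in $L^2$. Finally,
\[
\abs{\nabla(u-\theta_ju)}\leq\abs{\nabla(\abs u-w_j)}+(1-\theta_j)\abs{\nabla u},
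\]
and the right-hand side tends to zero in $L^2$.
\end{proof}

\begin{lem}\label{lem:Zeta}
There are functions $0\leq\zeta_j\leq1$, tending to $1$ almost everywhere, with the following properties. Multiplication by $\zeta_j$ is bounded on $H^1_0$ and tends strongly to the identity. For compact $K\subset\Omega$,
\begin{equation}\label{ZetaV}
\int_K\abs V\zeta_j\abs v\leq C_{j,K}\norm v_{H^1},\qquad v\in H^1_0 .
\end{equation}
\end{lem}

\begin{proof}
Multiply $\abs V$ by a positive continuous function on $\Omega$ to obtain an integrable function $\mu$. Let $w$ minimise $\norm w_{H^1}^2+2^{-j}\int\mu(1-w)^2$ among real $w\in H^1(\R^n)$, and set $\zeta_j=1-w$. Then
\[
0\leq w\leq1,\qquad\norm w_{H^1}^2\leq2^{-j}\norm\mu_1,\qquad w-\Delta w=2^{-j}\mu\zeta_j .
\]
Let $v\in C_c^\infty(\Omega)$. Testing the equation against $\abs v$ gives \eqref{ZetaV}. Testing it against $\zeta_j\abs v^2$ gives
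\[
\norm{v\nabla\zeta_j}_2^2\leq\norm v_2^2+2\norm{v\nabla\zeta_j}_2\norm{\nabla v}_2 .
\]
So the multipliers $\zeta_j$ are uniformly bounded. Also $\zeta_jv\to v$ in $H^1$. These assertions extend to $H^1_0$ by density.
\end{proof}

\begin{prop}\label{prop:V}
Multiplication by $V$ on $\cD_0$ is densely defined and closable from $H^1_0$ to $H^{-1}$. Its closure $\bV$ is its own transpose.
\end{prop}

\begin{proof}
For $\phi\in C_c^\infty(\Omega)$, \eqref{ZetaV} shows that
\begin{equation}\label{ZetaPhi}
\zeta_j\phi\in\cD_0\qquad\text{and}\qquad\langle V\zeta_j\phi,v\rangle=\int V\zeta_j\phi v\quad\text{for all }v\in H^1_0 .
\end{equation}
Hence $\cD_0$ is dense. If $u,v\in\cD_0$, apply Lemma \ref{lem:Trunc} to $(u,v)$ and pass to the limit in $\langle Vu,\theta_jv\rangle=\int V\theta_juv=\langle Vv,\theta_ju\rangle$. This shows that the operator is contained in its transpose, and so is closable.

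Conversely, suppose that $v\in H^1_0$ and $g\in H^{-1}$ satisfy $\langle Vu,v\rangle=\langle g,u\rangle$ for all $u\in\cD_0$. Taking $u=\zeta_j\phi$ shows that $\zeta_jv\in\cD_0$ and $V\zeta_jv=\zeta_jg$. The pairs $(\zeta_jv,\zeta_jg)$ converge weakly to $(v,g)$, and the graph of $\bV$ is weakly closed.
\end{proof}

Consequently $\cT$ is closed, and its transpose $\cT'$ is obtained by transposing the matrix $A$ and keeping $V$. Objects built from $\cT'$ will carry a prime. By duality, \eqref{E} for $\cT$ implies \eqref{E} for $\cT'$ with a comparable constant, and then $T^*v=\overline{T'\bar v}$. If $\rho$ is smooth and $\rho$, $\nabla\rho$ are bounded, then $\rho\cD\subset\cD$ and
\begin{equation}\label{Comm}
\cT(\rho u)=\rho\cT u-A\nabla u\cdot\nabla\rho-\dv(uA\nabla\rho).
\end{equation}
This is clear on $\cD_0$ and passes to the closure.

\begin{prop}\label{prop:G}
If \eqref{G} holds, then $L+V$ is maximal accretive and \eqref{E} holds with $M$ depending only on $\kappa$.
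\end{prop}

\begin{proof}
By mollification, \eqref{G} holds on $\cB$. For $u\in\cD_0$ apply it to $\theta_ju$, and note that $\int V\abs{\theta_ju}^2=\langle Vu,\theta_j^2\bar u\rangle\to\langle Vu,\bar u\rangle$. This gives
\[
\re\langle u+t^2\cT u,\bar u\rangle\geq\norm u_2^2+\kappa t^2\norm{\nabla u}_2^2
\]
on $\cD_0$, and hence on $\cD$. The bound in \eqref{E} follows, and $I+t^2\cT$ is injective with closed range. The same argument applies to $\cT'$, so the range is dense.
\end{proof}

Under \eqref{Garding}, the operator of the form on $H^1_0\cap L^2(\abs V)$ is maximal accretive and is a restriction of $L+V$. So the two coincide.

\section{The Effective Potential}\label{sec:Eff}

Throughout this section and the next, \eqref{E} is assumed and $R_t=(I+t^2\cT)^{-1}$.

\begin{notation}
Implicit constants depend only on $n$, $\norm A_\infty$ and $M$. For $t\in2^\Z$ let $\DD_t$ be the set of dyadic cubes of $\R^n$ with side $t$, and let $\DD=\bigcup_t\DD_t$. The letters $P$ and $Q$ denote dyadic cubes. The side, centre and parent of $Q$ are $\ell_Q$, $x_Q$ and $\hat Q$. We write $f_Q$ for the average of $f$ over $Q$, and $c_Q:=\ell_Q^{n-2}$.
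\end{notation}

\subsection{Localisation}

Set $N=n+5$ and
\[
\omega_Q(x):=\abs Q^{-1}\Big(1+\frac{\abs{x-x_Q}}{\ell_Q}\Big)^{-N},\qquad\norm f_Q^2:=\int_{\R^n}\abs f^2\omega_Q,
\]
\[
\norm f_{1,Q}:=\norm f_Q+\ell_Q\norm{\nabla f}_Q .
\]
The spaces $\cX$ and $\cX^1$ on which these norms are finite do not depend on $Q$, and they contain the affine functions. For dyadic $t$, and dyadic $s\leq\ell_Q$,
\begin{equation}\label{Weights}
\sum_{Q\in\DD_t}\abs Q\omega_Q\simeq1,\qquad\sum_{P\in\DD_s,\,P\subset Q}\abs P\omega_P\lesssim\abs Q\omega_Q .
\end{equation}
Outside $3Q$ the second bound improves by a factor $(s/\ell_Q)^5$.

\begin{lem}\label{lem:Local}
If $u\in\cD$, $t=\ell_Q$ and $u+t^2\cT u=f+t\dv F$ with $f,F\in L^2$, then
$\norm u_{1,Q}\lesssim\norm f_Q+\norm F_Q$.
\end{lem}

\begin{proof}
Let $\rho=(\Lambda^2+\abs{x-x_Q}^2/t^2)^{-N/4}$, so that $t\abs{\nabla\rho}\leq N\Lambda^{-1}\rho$. By \eqref{Comm},
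\[
(I+t^2\cT)(\rho u)=\rho f-t(F+tA\nabla u)\cdot\nabla\rho+t\dv(\rho F-tuA\nabla\rho).
\]
Apply \eqref{E}, and fix $\Lambda$ so large that the terms containing $u$ on the right can be absorbed. Since $\rho^2\simeq\abs Q\omega_Q$, the lemma follows.
\end{proof}

Let $R_t$ act on $L^2(\R^n)$ by first restricting to $\Omega$. By the lemma, for $t\in2^\Z$ it extends continuously to a map $\cX\to\cX^1$. The resolvent identity
\begin{equation}\label{Resolvent}
(I-R_s)R_t=(s/t)^2R_s(I-R_t)
\end{equation}
remains valid on $\cX$.

\begin{deff}
Put $h_t:=R_t1$ and
\[
\beta_Q:=\norm{1-h_{\ell_Q}}_{1,Q},\qquad m_T^2:=\sum_{Q\in\DD}\frac{\beta_Q^4}{\ell_Q^2}\mathbf 1_Q .
\]
The \emph{effective potential} is $m^2:=m_T^2+m_{T'}^2$, with values in $[0,\infty]$. We use the convention $\infty\cdot0=0$.
\end{deff}

Lemma \ref{lem:Local} gives $\beta_Q\lesssim1$. The next theorem is our main technical result. Its proof occupies Section \ref{sec:Square}.

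\begin{thm}\label{thm:Two}
Let $u\in H^1_0$.
\begin{enumerate}[(i)]
\item The square function \eqref{S} satisfies $S(u)\lesssim\norm{\nabla u}_2+\norm{m_Tu}_2$.
\item If $Vu\in L^1_{loc}(\Omega)$ and $Vu=\dv G+f$ on $\Omega$, with $G\in L^2$ and $f\in L^1_{loc}(\Omega)$, then
\[
\norm{m_Tu}_2^2\lesssim\norm{\nabla u}_2^2+\norm G_2^2+\int\abs f\abs u .
\]
\end{enumerate}
\end{thm}

\subsection{Functional Calculus}

Since $T'$ has the same potential as $T$, part (ii) also holds with $m$ in place of $m_T$. Define
\[
H^1_m:=\{u\in H^1_0:mu\in L^2\},\qquad\norm u_m^2:=\norm{\nabla u}_2^2+\norm{mu}_2^2 .
\]

\begin{cor}\label{cor:Hardy}
For all $u\in H^1_0$,
\begin{equation}\label{mV}
\norm u_m\lesssim\norm{\nabla u}_2+[u]_V .
\end{equation}
In particular, $m\in L^2_{loc}(\Omega)$. If $u\in\cD$ and $\bV u=\dv G+mg+f$ as distributions, with $G,g,f\in L^2$, then
\begin{equation}\label{Hidden}
\norm u_m^2\lesssim\norm{\nabla u}_2^2+\norm G_2^2+\norm g_2^2+\norm f_2\norm u_2 .
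\end{equation}
\end{cor}

\begin{proof}
Take a splitting with $\int(\abs Z^2+\abs q)\abs u^2<\infty$ and let $v=\min\{\abs u,j\}$. By \eqref{Product}, $Vv=\dv(vZ)+qv-Z\cdot\nabla v$. Apply Theorem \ref{thm:Two}(ii) and let $j\to\infty$ to get \eqref{mV}. The splitting $Z=0$, $q=V$ then shows that $C_c^\infty(\Omega)\subset H^1_m$.

Let $u\in\cD_0$. Since $Vu\in H^{-1}$, Theorem \ref{thm:Two}(ii) shows that $mu\in L^2$. A second application, with the given decomposition, produces the term $\norm g_2\norm{mu}_2$, which can now be absorbed. This proves \eqref{Hidden} on $\cD_0$. For $u\in\cD$ choose $u_j\in\cD_0$ with $u_j\to u$ in $H^1_0$ and $Vu_j=\bV u+\dv G_j+f_j$, where $G_j,f_j\to0$ in $L^2$. Fatou's lemma completes the proof.
\end{proof}

\begin{thm}\label{thm:Calculus}
The operator $T=L+V$ has a bounded holomorphic functional calculus. Moreover, $D(\sqrt T)=D(\sqrt{T^*})=H^1_m$, and on this space
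\[
\norm{\sqrt Tu}_2\simeq\norm u_m\simeq\norm{\sqrt{T^*}u}_2 .
\]
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{Lower}
\norm u_m\lesssim S(u),\qquad u\in D(T).
\end{equation}
For such $u$, the series $\sum_{t\in2^\Z}T(R_t-R_{2t})u$ telescopes to $Tu$. As $R_t-R_{2t}=3t^2TR_tR_{2t}$, Theorem \ref{thm:Two}(i) for $T'$ gives, for $v\in H^1_m$,
\begin{equation}\label{Pairing}
\Big|\int(Tu)v\Big|=\frac32\Big|\sum_{t\in2^\Z}\int(tTR_tu)(2tT'R'_{2t}v)\Big|\lesssim S(u)S'(v)\lesssim S(u)\norm v_m .
\end{equation}
Let $F\in L^2$ and $v=t^2R_t'\dv F$. By \eqref{E}, $t^{-1}\norm v_2+\norm{\nabla v}_2\lesssim\norm F_2$. Since
\[
\bV v=\dv(F+A^{\mathsf T}\nabla v)-t^{-2}v,
\]
\eqref{Hidden} yields $\norm v_m\lesssim\norm F_2$. Therefore
\[
\Big|\int F\cdot\nabla u\Big|=\Big|\int(Tu+t^{-2}u)v\Big|\lesssim\big(S(u)+t^{-1}\norm u_2\big)\norm F_2 .
\]
Letting $t\to\infty$ gives $\norm{\nabla u}_2\lesssim S(u)$. Next, by \eqref{Pairing} for $v\in C_c^\infty(\Omega)$ and the Hahn--Banach theorem, $Tu=\dv G+mg$ with $\norm G_2+\norm g_2\lesssim S(u)$. Then $\bV u=\dv(G+A\nabla u)+mg$, and \eqref{Hidden} proves \eqref{Lower}. In particular, $T$ is injective.

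Let $B$ be the self-adjoint operator on $L^2(\Omega)$ of the closed, densely defined form $\norm u_m^2$. It is injective, so the spectral projections $\Pi_j$ of $\sqrt B$ for the intervals $(2^j,2^{j+1}]$ sum to the identity. Let $\Psi_t=R_t(I-R_t)=\psi(t^2T)$. Theorem \ref{thm:Two}(i) gives $\norm{\Psi_tv}_2\lesssim t\norm v_m$. By \eqref{E} and \eqref{Hidden}, $\norm{R_t'f}_m\lesssim t^{-1}\norm f_2$. Since $\norm\cdot_m$ is invariant under complex conjugation, $\norm{\Psi_t^*f}_m\lesssim t^{-1}\norm f_2$. Hence
\[
\norm{\Psi_t\Pi_j}\lesssim\min\{2^jt,(2^jt)^{-1}\},
\]
and Schur's test gives $\int_0^\infty\norm{\Psi_tf}_2^2\frac{dt}t\lesssim\norm f_2^2$. The same holds for $T'$, and so for $T^*$.

Theorem \ref{thm:Mc} now provides the functional calculus, together with
\[
\norm{\sqrt Tu}_2\simeq S(u)\simeq\norm u_m,\qquad u\in D(T).
\]
As $D(T)$ is a core, $D(\sqrt T)\subset H^1_m$ and the equivalence holds on $D(\sqrt T)$. Conversely, if $u\in H^1_m$, then $\norm{\sqrt TR_su}_2\simeq S(R_su)\lesssim S(u)\lesssim\norm u_m$. Since $R_su\to u$ as $s\to0$, it follows that $u\in D(\sqrt T)$. The statements for $T^*$ follow from those for $T'$ by conjugation.
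\end{proof}

\section{Square Function Estimates}\label{sec:Square}

This section proves Theorem \ref{thm:Two}. We approximate $u$ on each cube by an affine function, which splits the square function into a first-order term and a zero-order term. The former is handled by a Carleson measure estimate and the latter by a summation by parts on the dyadic tree. The Hardy inequality is then obtained by applying the same tools to an auxiliary self-adjoint operator.

\subsection{Affine Approximation}

For $u\in\cX^1$ define
\[
\pi_Qu(x):=u_Q+(\nabla u)_Q\cdot(x-x_Q),\qquad e_Q(u):=\ell_Q^{-1}\norm{u-\pi_Qu}_Q,
\]
\[
d_Q(u):=\sup_Q\abs{\pi_Qu-\pi_{\hat Q}u},\qquad\cE_t(u)^2:=\sum_{Q\in\DD_t}e_Q(u)^2\abs Q .
\]
On affine functions $p$, the quantities $\norm p_Q$, $\sup_Q\abs p$, $(\abs p^2)_Q^{1/2}$ and $\abs{p(x_Q)}+\ell_Q\abs{\nabla p}$ are comparable. Also $\omega_Q\simeq\omega_{\hat Q}$. Thus
\begin{equation}\label{Affine}
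d_Q(u)\lesssim\ell_Q\big(e_Q(u)+e_{\hat Q}(u)\big),\qquad\sup_Q\abs{\pi_Qu}\lesssim(\abs u^2)_Q^{\frac12}+\ell_Qe_Q(u).
\end{equation}
We will also use the inequality \cite[Lem.~5.6]{AKM}
\begin{equation}\label{Mean}
\abs{(\nabla u)_Q}^2\lesssim\ell_Q^{-1}(\abs u^2)_Q^{\frac12}(\abs{\nabla u}^2)_Q^{\frac12}.
\end{equation}
The following is a version of Dorronsoro's theorem \cite{Do}.

\begin{lem}\label{lem:Dor}
For $u\in H^1(\R^n)$, $v\in\cX^1$ and $Q\in\DD$,
\[
\sum_{P\in\DD}e_P(u)^2\abs P\lesssim\norm{\nabla u}_2^2,\qquad\sum_{P\subset Q}e_P(v)^2\abs P\lesssim c_Q\norm v_{1,Q}^2 .
\]
\end{lem}

\begin{proof}
By \eqref{Weights} and \eqref{Mean}, $\cE_t(u)^2\lesssim t^{-2}\norm u_2^2+t^{-1}\norm u_2\norm{\nabla u}_2$. If $u$ is smooth, $x\in P\in\DD_t$, and $p$ is the first-order Taylor polynomial of $u$ at $x$, then $e_P(u)=e_P(u-p)\lesssim t^{-1}\norm{u-p}_{1,P}$. Squaring, integrating in $x$ and using Taylor's formula gives
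\[
\cE_t(u)^2\lesssim t^2\norm{\nabla^2u}_2^2\int_{\R^n}\frac{\abs z^4+\abs z^2}{(1+\abs z)^N}\,dz\lesssim t^2\norm{\nabla^2u}_2^2 .
\]
Hence the part $u_j$ of $u$ with frequencies in $2^j\leq\abs\xi<2^{j+1}$ satisfies
\[
\cE_t(u_j)\lesssim\min\{2^jt,(2^jt)^{-\frac12}\}\norm{\nabla u_j}_2 .
\]
Schur's test proves the first estimate.

For the second, let $\phi$ be a standard cutoff equal to $1$ on $3Q$ and supported in $5Q$. The first estimate handles $\phi v$. For $w=(1-\phi)v$ and $P\subset Q$ we have $\pi_Pw=0$. By the improved form of \eqref{Weights}, the cubes of side $s$ then contribute at most a multiple of $s^{-2}(s/\ell_Q)^5\abs Q\norm v_Q^2$. This can be summed over $s\leq\ell_Q$.
\end{proof}

Cubes on which $u$ is small compared with its gradient will be harmless.

\begin{lem}\label{lem:Zero}
Let $u\in H^1(\R^n)$ and $K\geq2\sqrt n$. Let $\mathcal N$ be the set of cubes with $\abs{u_Q}\leq K\ell_Q\abs{(\nabla u)_Q}$. Then
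\[
\sum_{Q\in\mathcal N}\abs{(\nabla u)_Q}^2\abs Q\leq C(n,K)\norm{\nabla u}_2^2 .
\]
\end{lem}

\begin{proof}
For affine $p$ set
\[
\Phi_Q(p):=\Big(\abs{\nabla p}-\frac{\abs{p(x_Q)}}{2K\ell_Q}\Big)_+,\qquad a_t^2:=\sum_{Q\in\DD_t}\Phi_Q(\pi_Qu)^2\abs Q .
\]
The sum to be estimated is at most $4\sum_ta_t^2$.

Fix $p$ and $Q$, and consider the cubes $P\subset Q$ of side $2^{-k}\ell_Q$, where $k\geq2$. If $\Phi_P(p)>0$, then $\abs p\leq3K\ell_P\abs{\nabla p}$ on $P$. The real or the imaginary part of $p$ has gradient of length at least $\abs{\nabla p}/2$. So these cubes lie in a slab, and their total measure is at most $C_nK2^{-k}\abs Q$. If there is any such cube, then $\abs{p(x_Q)}\leq K\ell_Q\abs{\nabla p}$, and so $\Phi_Q(p)\geq\abs{\nabla p}/2$. We may therefore fix $k=k(n,K)$ such that
\[
\sum_P\Phi_P(p)^2\abs P\leq\tfrac14\Phi_Q(p)^2\abs Q .
\]
Also $\abs{\Phi_P(\pi_Pu)-\Phi_P(\pi_Qu)}\leq C(e_P(u)+e_Q(u))$ with $C=C(n,K)$. Hence
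\[
a_t\leq\tfrac12a_{2^kt}+C\big(\cE_t(u)+\cE_{2^kt}(u)\big).
\]
Since $a_t\leq\norm{\nabla u}_2$ for all $t$, iteration gives $a_t\leq C\sum_{j\geq0}2^{-j}\cE_{2^{jk}t}(u)$. Now apply Minkowski's inequality and Lemma \ref{lem:Dor}.
\end{proof}

\subsection{The Principal Part}

For a cube $Q$ of side $t$ and $u\in\cX^1$ put
\[
r_Q(u):=t^{-1}\norm{(I-R_t)u}_Q,\qquad\alpha_Q:=\norm{1-h_t}_Q .
\]
By \eqref{Weights}, $S(u)^2\simeq\sum_Qr_Q(u)^2\abs Q$ for $u\in H^1_0$. Define
\[
\Gamma_Q:\C^n\to L^2(\omega_Q),\qquad\Gamma_Q\xi:=t^{-1}(I-R_t)\big[\xi\cdot(x-x_Q)\big],
\]
and let $\gamma_Q$ be the norm of this map. Lemma \ref{lem:Local} gives $\alpha_Q,\gamma_Q\lesssim1$. Applied to $R_t(u-\pi_Qu)$, it also gives
\begin{equation}\label{PP}
\big\Vert t^{-1}(I-R_t)u-t^{-1}u_Q(1-h_t)-\Gamma_Q(\nabla u)_Q\big\Vert_Q\lesssim e_Q(u).
\end{equation}

The function $h=h_{\ell_Q}$ will serve as a test function. For $P\subset Q$, \eqref{Resolvent} shows that $r_P(h)\lesssim\ell_P\ell_Q^{-2}\norm{1-h}_P$. Also $e_P(h)=e_P(1-h)$. So \eqref{Weights} and Lemma \ref{lem:Dor} give
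\begin{equation}\label{Testh}
\sum_{P\subset Q}\big(r_P(h)^2+e_P(h)^2\big)\abs P\lesssim c_Q\beta_Q^2 .
\end{equation}

\subsection{Carleson Measure Estimate}

Call $Q$ \emph{thin} if $\beta_Q\leq\eta$, where $\eta$ is fixed by the next proposition. Its proof adapts the stopping time argument of \cite{AHLMT}. We use two test functions, so that the zero-order term in \eqref{PP} can be eliminated between them.

\begin{prop}\label{prop:Carleson}
There is $\eta>0$, depending only on $n$, $\norm A_\infty$ and $M$, such that
\[
\sum_{P\text{ thin}}\gamma_P^2\abs{F_P}^2\abs P\lesssim\norm F_2^2,\qquad F\in L^2(\R^n;\C^n).
\]
\end{prop}

\begin{proof}
By the dyadic Carleson embedding theorem, it suffices to prove
\begin{equation}\label{Carleson}
\sum_{P\subset Q,\ P\text{ thin}}\gamma_P^2\abs P\lesssim\abs Q,\qquad Q\in\DD .
\end{equation}

\emph{Test functions.} Let $Q$ be thin, $\ell=\ell_Q$ and $h=h_\ell$, and let $\xi\in\C^n$ be a unit vector. Choose $p\in C_c^\infty(3Q)$ equal to $\xi\cdot(x-x_Q)$ on $Q$, with $\abs p\lesssim\ell$ and $\abs{\nabla p}\lesssim1$. Apply \eqref{Comm} to $R_\ell\mathbf 1_{B(0,j)}$ and let $j\to\infty$. As $\cT$ is closed, $ph\in\cD$ and
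\[
\cT(ph)=\ell^{-2}p(1-h)-A\nabla h\cdot\nabla p-\dv(hA\nabla p).
\]
Let $s=\ve\ell$ with $0<\ve<1$, and put $f=R_s(ph)$. Then $f-ph=-s^2R_s\cT(ph)$, so \eqref{E} gives
\[
\norm{f-ph}_2+s\norm{\nabla(f-ph)}_2\lesssim s\abs Q^{\frac12}.
\]
Thus $\ell^{-1}\norm f_2+\norm{\nabla f}_2+s\norm{Tf}_2\lesssim\abs Q^{1/2}$. On $Q$ we have $\nabla(ph)-\xi=(h-1)\xi+p\nabla h$. Together with \eqref{Mean}, this gives $\abs{(\nabla f)_Q-\xi}\lesssim\ve^{1/2}+\eta$. Fix $\ve$ so that, for all sufficiently small $\eta$,
\[
\re\,(\nabla f)_Q\cdot\bar\xi\geq\tfrac34 .
\]
Since $(I-R_t)f=t^2R_tTf$, Lemma \ref{lem:Dor} and \eqref{Testh} show that the numbers
\[
\delta_P:=r_P(f)+e_P(f)+\ell\,r_P(h)+\ell\,e_P(h)
\]
satisfy $\sum_{P\subset Q}\delta_P^2\abs P\lesssim\abs Q$.

\emph{Stopping time.} Let $K\geq1$. Select the maximal cubes $P\subset Q$ for which at least one of the following holds:
\[
\re\,(\nabla f)_P\cdot\bar\xi<\frac12,\qquad\big(\ell^{-1}\abs f+\abs{\nabla f}\big)_P>K,\qquad\big(\abs{1-h}+\ell\abs{\nabla h}\big)_P>\frac1{8K}.
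\]
Let $E_0$ be the part of $Q$ not covered by selected cubes. Let $E_1$ be the union of the selected cubes that satisfy the second or third condition. By Chebyshev's inequality, $\abs{E_1}\lesssim(K^{-2}+K^2\eta^2)\abs Q$. Moreover,
\[
\tfrac34\abs Q\leq\re\int_Q\nabla f\cdot\bar\xi\leq\tfrac12\abs Q+C\abs Q^{\frac12}\big(\abs{E_0}+\abs{E_1}\big)^{\frac12}.
\]
Fix $K$ large and then $\eta$ small. We obtain $\abs{E_0}\geq c\abs Q$, with $c>0$ independent of $Q$ and $\xi$.

Let $P\subset Q$ lie in no selected cube, and set
\[
b:=h_P(\nabla f)_P-f_P(\nabla h)_P .
\]
Then $\abs{b-(\nabla f)_P}\leq\frac14$, so $\re b\cdot\bar\xi\geq\frac14$ and $\abs b\leq2K$. Apply \eqref{PP} on $P$ to the function $h_Pf-f_Ph$, whose average over $P$ is zero. This gives $\norm{\Gamma_Pb}_P\lesssim\delta_P$.

For every cube $P$, fix a unit eigenvector $\xi_P$ of $\Gamma_P^*\Gamma_P$ with eigenvalue $\gamma_P^2$. If $P$ is as above and $\abs{\xi_P-\xi}\leq1/(16K)$, then
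\begin{equation}\label{gammadelta}
\tfrac18\gamma_P\leq\gamma_P\abs{b\cdot\bar\xi_P}\leq\norm{\Gamma_Pb}_P\lesssim\delta_P .
\end{equation}

\emph{Iteration.} Let $\mathcal F$ be a finite family of thin cubes with $\abs{\xi_P-\xi}\leq1/(16K)$, and let
\[
C_{\mathcal F}:=\sup_{Q\in\DD}\frac1{\abs Q}\sum_{P\in\mathcal F,\,P\subset Q}\gamma_P^2\abs P<\infty .
\]
By passing to the maximal cubes of $\mathcal F$ inside $Q$, the supremum may be restricted to thin $Q$. For such $Q$, use \eqref{gammadelta} for the cubes that lie in no selected cube, and the definition of $C_{\mathcal F}$ for the others. This gives $C_{\mathcal F}\leq C+(1-c)C_{\mathcal F}$, so $C_{\mathcal F}\lesssim1$. Covering the unit sphere by finitely many balls of radius $1/(16K)$ proves \eqref{Carleson}.
\end{proof}

\subsection{The Zero-Order Term}

We only know that $\alpha_Q\leq\beta_Q$, whereas $m_T$ is built from $\beta_Q^2$. The missing power is gained by regarding $\DD$ as an electrical network.

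\begin{prop}\label{prop:Tree}
For $u\in H^1(\R^n)$,
\[
\sum_{Q\text{ thin}}c_Q\alpha_Q^2\abs{u_Q}^2\lesssim\norm{\nabla u}_2^2+\norm{m_Tu}_2^2 .
\]
\end{prop}

\begin{proof}
Let $\nu_Q=c_Q\alpha_Q^2$ on an arbitrary finite family of thin cubes, and $\nu_Q=0$ otherwise. Starting from $\sigma_Q=\tau_Q=0$ on all sufficiently small cubes, define recursively
\[
\sigma_Q:=\nu_Q+\sum_{\hat P=Q}\tau_P,\qquad\tau_Q:=\frac{c_Q\sigma_Q}{c_Q+\sigma_Q}.
\]
Then $\tau_Q\leq c_Q$, and so $\sigma_Q\lesssim c_Q$. Consequently
\begin{equation}\label{Riccati}
0\leq\sigma_Q-\tau_Q=\frac{c_Q+\sigma_Q}{c_Q^2}\,\tau_Q^2\lesssim\frac{\tau_Q^2}{c_Q}.
\end{equation}
We claim that
\begin{equation}\label{Capacity}
\tau_Q\lesssim c_Q\beta_Q^2 .
\end{equation}
For real $a$ and $b$ we have $\tau_Qa^2\leq c_Q(a-b)^2+\sigma_Qb^2$. By induction, any real numbers $\phi_P$ with $\phi_{\hat Q}=1$ satisfy
\begin{equation}\label{Dirichlet}
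\tau_Q\leq\sum_{P\subset Q}c_P(\phi_P-\phi_{\hat P})^2+\sum_{P\subset Q}\nu_P\phi_P^2 .
\end{equation}
Let $h=h_{\ell_Q}$ and choose
\[
\phi_Q=\Big(1-\sup_Q\abs{1-\pi_Qh}\Big)_+,\qquad\phi_P=\big(\phi_{\hat P}-d_P(h)\big)_+\quad\text{for }P\subsetneq Q .
\]
Then $1-\phi_Q\lesssim\beta_Q$. By \eqref{Affine} and \eqref{Testh}, the first sum in \eqref{Dirichlet} is at most a multiple of $c_Q\beta_Q^2$. By induction, $0\leq\phi_P\leq\inf_P\abs{\pi_Ph}\leq\abs{h_P}$. Also, \eqref{PP} gives
\[
\ell_P^{-1}\alpha_P\abs{h_P}\lesssim r_P(h)+e_P(h)+\gamma_P\abs{(\nabla h)_P}.
\]
So \eqref{Testh} and Proposition \ref{prop:Carleson}, with $F=\mathbf 1_Q\nabla h$, bound the second sum in the same way. This proves \eqref{Capacity}.

Now let $U_Q=\sup_Q\abs{\pi_Qu}$. Then $\abs{u_Q}\leq U_Q\leq U_{\hat Q}+d_Q(u)$, and hence $U_Q^2-U_{\hat Q}^2\leq2U_Qd_Q(u)$. Summing by parts and using \eqref{Riccati},
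\begin{align*}
\sum_{\ell_Q\leq t}\nu_QU_Q^2&=\sum_{\ell_Q\leq t}(\sigma_Q-\tau_Q)U_Q^2+\sum_{\ell_Q<t}\tau_Q(U_Q^2-U_{\hat Q}^2)+\sum_{\ell_Q=t}\tau_QU_Q^2\\
&\lesssim\sum_{Q}\frac{\tau_Q^2}{c_Q}U_Q^2+\sum_Qc_Qd_Q(u)^2+\sum_{\ell_Q=t}c_QU_Q^2 .
\end{align*}
The sums in the first line have finitely many non-zero terms. By \eqref{Affine},
\[
c_QU_Q^2\lesssim\ell_Q^{-2}\int_Q\abs u^2+e_Q(u)^2\abs Q .
\]
In view of \eqref{Capacity} and Lemma \ref{lem:Dor}, the second line is therefore at most a multiple of $\norm{m_Tu}_2^2+\norm{\nabla u}_2^2+t^{-2}\norm u_2^2$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Two}(i)]
By \eqref{PP},
\[
r_Q(u)\lesssim\ell_Q^{-1}\alpha_Q\abs{u_Q}+\gamma_Q\abs{(\nabla u)_Q}+e_Q(u).
\]
On thin cubes, the three terms are handled by Proposition \ref{prop:Tree}, Proposition \ref{prop:Carleson} and Lemma \ref{lem:Dor}. On the remaining cubes $\beta_Q\gtrsim1$, so \eqref{Affine} gives
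\[
r_Q(u)^2\abs Q\lesssim\beta_Q^4\ell_Q^{-2}\int_Q\abs u^2+e_Q(u)^2\abs Q .
\]
The sum of the right-hand side is at most a multiple of $\norm{m_Tu}_2^2+\norm{\nabla u}_2^2$.
\end{proof}

\subsection{The Hardy Inequality}

Let $0\leq\mu\in L^1_{loc}(\R^n)$. By Proposition \ref{prop:G}, everything proved so far in this section applies to the self-adjoint operator $-\Delta+\mu$ on $\R^n$, with constants depending only on $n$. We mark the corresponding quantities with a superscript $\mu$.

Fix $t\in2^\Z$ and let $\chi=h^\mu_t$. The resolvents of $-\Delta+\mu$ are sub-Markovian, so $0\leq\chi\leq1$, and $\chi-t^2\Delta\chi+t^2\mu\chi=1$. Multiplying by $\chi$ according to \eqref{Product},
\begin{equation}\label{Chi}
t^2\big(\abs{\nabla\chi}^2+\mu\chi^2\big)=\chi(1-\chi)-\tfrac12t^2\Delta(1-\chi^2).
\end{equation}
Define
\[
k:=(1-\chi)+t\abs{\nabla\chi}+t\mu^{\frac12}\chi .
\]
For $Q\in\DD_t$, test \eqref{Chi} against smooth truncations of $\abs Q^{-1}(1+\abs{x-x_Q}^2/t^2)^{-N/2}$. Their Laplacians are bounded by a multiple of $t^{-2}\omega_Q$, so
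\begin{equation}\label{k}
(\beta_Q^\mu)^2\lesssim\norm k_Q^2\lesssim\int(1-\chi)\omega_Q\lesssim\alpha_Q^\mu .
\end{equation}

\begin{prop}\label{prop:HardyMu}
For $u\in H^1(\R^n)\cap L^2(\mu)$,
\[
\sum_{Q\in\DD}\frac{(\alpha^\mu_Q)^2}{\ell_Q^2}\int_Q\abs u^2\lesssim\norm{\nabla u}_2^2+\int\mu\abs u^2 .
\]
\end{prop}

\begin{proof}
By the spectral theorem, $\sum_Qr_Q^\mu(u)^2\abs Q$ is controlled by the right-hand side. Note that
\[
\ell_Q^{-2}\int_Q\abs u^2\lesssim\big(\ell_Q^{-2}\abs{u_Q}^2+\abs{(\nabla u)_Q}^2+e_Q(u)^2\big)\abs Q .
\]
Let $\mathcal N$ be as in Lemma \ref{lem:Zero}, with $K=K(n)$ to be chosen. By Lemmas \ref{lem:Dor} and \ref{lem:Zero}, it suffices to estimate $\sum_{Q\notin\mathcal N}c_Q(\alpha_Q^\mu)^2\abs{u_Q}^2$. From \eqref{PP},
\[
\ell_Q^{-1}\alpha^\mu_Q\abs{u_Q}\leq r^\mu_Q(u)+Ce_Q(u)+\gamma^\mu_Q\abs{(\nabla u)_Q}.
\]
On cubes that are thin for $-\Delta+\mu$, the last term is handled by Proposition \ref{prop:Carleson}. On the others, \eqref{k} gives $\gamma_Q^\mu\lesssim1\lesssim\alpha_Q^\mu$. For $Q\notin\mathcal N$ the last term is then at most $CK^{-1}$ times the left-hand side, and it is absorbed if $K$ is large.
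\end{proof}

We now return to $T$ and choose $\mu$ depending on the function $u$.

\begin{proof}[Proof of Theorem \ref{thm:Two}(ii)]
We may assume that $fu\in L^1$. For $\ve>0$ let
\[
\psi:=\frac{\bar u}{\abs u^2+\ve^2},\qquad\theta:=\psi u,\qquad Z:=\psi G,\qquad q:=\psi f-G\cdot\nabla\psi .
\]
Then $\theta\in H^1_0$ and $0\leq\theta\leq1$. By \eqref{Product}, $V\theta=\dv Z+q$ on $\Omega$. For $\lambda>0$ define, on $\R^n$,
\[
\mu:=\abs{\nabla\theta}^2+\abs Z^2+\abs q+\lambda^2(1-\theta)^2\in L^1+L^\infty .
\]
We have $\abs u^2\abs{\nabla\psi}\leq3\abs{\nabla u}$ and $\abs u\abs{\nabla\theta}\leq2\abs{\nabla u}$. Therefore
\begin{equation}\label{MuU}
\int\mu\abs u^2\lesssim\norm{\nabla u}_2^2+\norm G_2^2+\int\abs f\abs u+\lambda^2\norm{(1-\theta)u}_2^2,
\end{equation}
and the last term tends to zero with $\ve$. We claim that
\begin{equation}\label{Compare}
\beta_Q^2\lesssim\alpha_Q^\mu\qquad\text{whenever }\ell_Q\geq\lambda^{-1},
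\end{equation}
with a constant independent of $u$, $\ve$ and $\lambda$. Given this, Proposition \ref{prop:HardyMu} bounds $\sum_{\ell_Q\geq1/\lambda}\beta_Q^4\ell_Q^{-2}\int_Q\abs u^2$ by the right-hand side of \eqref{MuU}. The theorem follows on letting $\ve\to0$ and then $\lambda\to\infty$.

To prove \eqref{Compare}, let $t=\ell_Q\geq\lambda^{-1}$ and let $\chi$ and $k$ be as above. We compare $h_t$ with $w:=\theta\chi^2$. Since $1-\theta\leq t\mu^{1/2}$ and $\abs{\nabla\theta}\leq\mu^{1/2}$,
\begin{equation}\label{w}
\abs{1-w}+t\abs{\nabla w}\lesssim k\qquad\text{on }\R^n .
\end{equation}
By \eqref{Product}, $Vw=\dv(\chi^2Z)+g$ on $\Omega$, where
\[
\abs g=\abs{\chi^2q-2\chi Z\cdot\nabla\chi}\leq\abs{\nabla\chi}^2+\mu\chi^2 .
\]
For $\phi\in C_c^\infty(\Omega)$, testing \eqref{Chi} against $\abs\phi$ gives
\[
t^2\int\abs g\abs\phi\leq\int(1-\chi)\abs\phi+t^2\int\abs{\nabla\chi}\abs{\nabla\phi}.
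\]
As $t\chi^2\abs Z\leq k$, it follows that
\[
t^2\Big|\int Vw\phi\Big|\lesssim\int k\big(\abs\phi+t\abs{\nabla\phi}\big).
\]
By the Hahn--Banach theorem in $L^1(k\,dx;\C^{1+n})$, we can write $t^2Vw=f_1+t\dv F_1$ with $\abs{f_1}+\abs{F_1}\lesssim k$ almost everywhere. Combined with \eqref{w}, this gives
\[
w-t^2\dv(A\nabla w)+t^2Vw=1+f_2+t\dv F_2\quad\text{on }\Omega,\qquad\abs{f_2}+\abs{F_2}\lesssim k .
\]
Let $\rho_j=\rho(\cdot/j)$, where $\rho\in C_c^\infty(\R^n)$ is a fixed cutoff equal to $1$ near the origin, and let $j\geq t$. Then $\rho_jw\in\cD_0$. Commuting $\rho_j$ through the last equation shows that
\[
(I+t^2\cT)(\rho_jw-R_t\rho_j)=f_3+t\dv F_3,
\]
where $f_3,F_3\in L^2$ and $\abs{f_3}+\abs{F_3}\lesssim k+t/j$. Apply Lemma \ref{lem:Local} and let $j\to\infty$ to obtain $\norm{w-h_t}_{1,Q}\lesssim\norm k_Q$. By \eqref{w}, $\beta_Q\lesssim\norm k_Q$. Now \eqref{k} yields \eqref{Compare}.
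\end{proof}

\section{Applications}\label{sec:Appl}

\subsection{Kato with Complex Potential}

It remains to remove the auxiliary function $m$ from Theorem \ref{thm:Calculus}.

\begin{prop}\label{prop:Identify}
If \eqref{E} holds, then $H^1_m=H^1_V$ and $\norm u_m\simeq\norm{\nabla u}_2+[u]_V$.
\end{prop}

\begin{proof}
One direction is \eqref{mV}. For the other, let $v\in\cD$ and $w\in H^1_m$. By \eqref{Pairing} and Theorem \ref{thm:Two}(i),
\[
\abs{\langle\cT v,R_s'w\rangle}=\Big|\int(TR_sv)w\Big|\lesssim\norm v_m\norm w_m .
\]
By Theorem \ref{thm:Calculus} for $T'$, $R_s'w\to w$ in $H^1_0$ as $s\to0$. Hence $\abs{\langle\bV v,w\rangle}\lesssim\norm v_m\norm w_m$. Suppose that $w$ is bounded. Taking $v=\zeta_j\phi$, using \eqref{ZetaPhi} and letting $j\to\infty$ gives
\[
\Big|\int Vw\phi\Big|\lesssim\norm w_m\norm\phi_m,\qquad\phi\in C_c^\infty(\Omega).
\]
So $Vw=\dv G+mg$ with $\norm G_2+\norm g_2\lesssim\norm w_m$.

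Now let $0\neq u\in H^1_m$. Add to $\abs u$ a sufficiently small series of non-negative test functions. This produces $w\in H^1_m$ with $w\geq\abs u$ and $\norm w_m\leq2\norm u_m$, which is bounded away from zero on compact subsets of $\Omega$. Apply the previous paragraph to $w_j=\min\{w,j\}$, and multiply by $1/w_j$ using \eqref{Product}:
\[
V=\dv\Big(\frac{G_j}{w_j}\Big)+\frac{G_j\cdot\nabla w_j}{w_j^2}+\frac{mg_j}{w_j},\qquad\norm{G_j}_2+\norm{g_j}_2\lesssim\norm u_m .
\]
Along a subsequence, $G_j\to G$ and $g_j\to g$ weakly in $L^2$. The factors $1/w_j$, $\nabla w_j/w_j^2$ and $m/w_j$ converge strongly in $L^2_{loc}(\Omega)$. Therefore
\[
Z=\frac Gw,\qquad q=\frac{G\cdot\nabla w}{w^2}+\frac{mg}w
\]
is a splitting of $V$, and
\[
[u]_V^2\leq\norm G_2^2+\norm G_2\norm{\nabla w}_2+\norm g_2\norm{mw}_2\lesssim\norm u_m^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Accretive}]
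Theorem \ref{thm:Calculus} and Proposition \ref{prop:Identify} show that (i) implies (iii) and the functional calculus. Clearly (iii) implies (ii).

Assume (ii), and let constants depend on those in (ii). Then $R_t$, $t\nabla R_t$ and $t\nabla R_t^*$ are uniformly bounded on $L^2$. For $F\in C_c^\infty(\Omega;\C^n)$, duality gives $\norm{tR_t\dv F}_2\lesssim\norm F_2$. Moreover,
\begin{align*}
\norm{t^2\nabla R_t\dv F}_2&\lesssim\norm{t^2\sqrt TR_t\dv F}_2\leq\norm F_2\sup_{\norm g_2=1}\norm{t^2\nabla\sqrt{T^*}R_t^*g}_2\\
&\lesssim\norm F_2\sup_{\norm g_2=1}\norm{t^2T^*R_t^*g}_2\lesssim\norm F_2 .
\end{align*}
Since $\cT$ is closed, the equation in \eqref{E} has a solution with the stated bound for all $f,F\in L^2$. A solution of the homogeneous equation lies in $D(T)$, and so vanishes. This proves (i).

Theorem \ref{thm:Accretive} follows from Theorem \ref{thm:Main} and Proposition \ref{prop:G}.
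\end{proof}

\subsection{The Estimate (KP)}

We always have $[u]_V\leq\norm{\abs V^{1/2}u}_2$. So, under \eqref{E}, the estimate \eqref{KP} is equivalent to the inequality
\begin{equation}\label{AbsV}
\int\abs V\abs u^2\leq C\int\big(\abs{\nabla u}^2+(\abs Z^2+\abs q)\abs u^2\big)
\end{equation}
for all splittings and all $u\in H^1_0$. It does not involve $A$. By Lemma \ref{lem:Trunc}, it need only be checked for $u\in\cB$.

\begin{cor}\label{cor:KP}
We have $D(\sqrt{L+V})=H^1_0\cap L^2(\abs V)$, and \eqref{KP} holds, in each of the following cases.
\begin{enumerate}[(i)]
\item $\Omega=\R^n$, $A$ is elliptic and $V$ is a complex polynomial with $\re V\geq0$. The constants depend on $V$ only through its degree.
\item $\Omega$ is any open set and \eqref{Garding} holds. The constants depend only on $n$, $\norm A_\infty$ and $\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:Accretive} applies in both cases. In case (ii), \eqref{AbsV} follows from \eqref{Garding} and
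\[
\Big|\int V\abs u^2\Big|\leq2\norm{Zu}_2\norm{\nabla u}_2+\int\abs q\abs u^2 .
\]

In case (i), let $V\neq0$ and allow constants to depend on the degree. The maximal dyadic cubes with $\ell_Q^2\sup_Q\abs V\leq1$ partition $\R^n$. Let $Q$ be one of them, of side $\ell$, and let $\phi\geq0$ be a fixed bump function rescaled to the interior of $Q$. By maximality and the equivalence of norms on polynomials,
\[
\ell^3\sup_Q\abs{\nabla V}\lesssim1,\qquad\ell^4(\abs V^2\phi)_Q\simeq1 .
\]
The Poincar\'e inequality therefore gives
\[
\ell^{-2}\int_Q\abs u^2\lesssim\int_Q\abs{\nabla u}^2+\ell^2\int\abs V^2\phi\abs u^2 .
\]
Testing $V=\dv Z+q$ against $\ell^2\bar V\phi\abs u^2$ bounds the last term by a multiple of
\[
\int_Q\Big(\abs q\abs u^2+\abs Z\abs u\big(\abs{\nabla u}+\ell^{-1}\abs u\big)\Big).
\]
Absorb the term $\ell^{-1}\abs u$, use $\abs V\leq\ell^{-2}$ on $Q$, and sum over $Q$.
\end{proof}

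\subsection{Non-Accretive Potentials}

For large potentials of critical integrability, \eqref{E} follows from a spectral condition. For $n\geq3$ let $\dot H^1=\{u\in L^{2n/(n-2)}(\R^n):\nabla u\in L^2\}$.

\begin{cor}
Let $\Omega=\R^n$ with $n\geq3$, let $A$ be elliptic, and let $V\in L^{n/2}(\R^n)$. Suppose that $Lu+Vu+\lambda u=0$ has no non-zero solution $u\in\dot H^1$ for any $\lambda\geq0$. Then $L+V$ has a bounded holomorphic functional calculus, $D(\sqrt{L+V})=H^1(\R^n)$, and $\norm{\sqrt{L+V}\,u}_2\simeq\norm{\nabla u}_2$ with constants depending on $A$ and $V$.
\end{cor}

\begin{proof}
By the Sobolev inequality, $\cD=H^1$ and $[u]_V\leq C\norm{\nabla u}_2$. Approximating $V$ by test functions shows that $V:\dot H^1\to\dot H^{-1}$ is compact.

The operators $J_\lambda=(\lambda+L)^{-1}:\dot H^{-1}\to\dot H^1$, with $J_\infty=0$, are uniformly bounded and strongly continuous on $[0,\infty]$. At the endpoints, this follows from $\norm{\nabla J_\lambda g}_2\leq C\lambda^{-1/2}\norm g_2$ and the density of $L(H^1)$ and of $L^2\cap\dot H^{-1}$ in $\dot H^{-1}$. So $I+J_\lambda V$ is norm continuous in $\lambda$ on $\dot H^1$. It is invertible by the Fredholm alternative, and hence the inverses are uniformly bounded.

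With $\lambda=t^{-2}$, the equation in \eqref{E} reads
\[
u+J_\lambda Vu=(I+t^2L)^{-1}(f+t\dv F).
\]
It has a unique solution, which obeys the required gradient bound. The $L^2$ bound follows from $\norm{J_\lambda Vu}_2\leq Ct\norm{\nabla u}_2$. Now apply Theorem \ref{thm:Main}.
\end{proof}

\subsection{Shear Flows}

The constants in Theorem \ref{thm:Accretive} do not depend on the imaginary part of $V$. This allows us to treat drifts with no regularity and no bracket condition.

Let $A$ be elliptic and $b\in L^2_{loc}(\Omega;\R^d)$. The resolvents of $L+i\xi\cdot b$ depend weakly continuously on $\xi\in\R^d$. Indeed, solutions are bounded in $H^1_0$, weak limits solve the limiting equation, and the solution of that equation is unique. We may therefore define the maximal accretive operator
\[
\mathcal K=-\dv_x(A(x)\nabla_x)+b(x)\cdot\nabla_y\qquad\text{on }L^2(\Omega\times\R^d)
\]
as the direct integral of $L+i\xi\cdot b$, after a Fourier transform in $y$. Its square root acts fibrewise, so Theorem \ref{thm:Accretive} and Plancherel's theorem give the following.

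\begin{cor}
We have $D(\sqrt{\mathcal K})=D(\sqrt{\mathcal K^*})$, and this space does not depend on $A$. On it,
\[
\norm{\nabla_xu}_2\lesssim\norm{\sqrt{\mathcal K}u}_2\simeq\norm{\sqrt{\mathcal K^*}u}_2,
\]
with constants independent of $b$, $d$ and $\Omega$.
\end{cor}

\section{Literature Comparison}\label{sec:Lit}

The closest earlier work is that of Bailey \cite{Ba}, which extends the first-order framework of \cite{AKM} to non-homogeneous operators. Its potentials satisfy \eqref{Garding}, and include those with $\abs V\in RH_2$ and polynomials with range in a sector of half-angle less than $\frac\pi2$. Morris and Turner \cite{MT} prove quadratic estimates for reverse H\"older potentials and apply them to boundary value problems. Gesztesy, Hofmann and Nichols \cite{GHN} study the stability of square root domains under additive perturbations, such as potentials in $L^{n/2}+L^\infty$. In all three articles the expected domain is that of a sectorial form.

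For Dirichlet conditions on rough sets, Bechtel, Egert and Haller-Dintelmann \cite{BEH} require the Dirichlet part of the boundary to be Ahlfors--David regular; see also \cite{BHSTW}. The preprint \cite{BO} proposed to reach general non-negative potentials and open sets by letting $\alpha\to1$ in Bailey's hypothesis. The constant in \cite{Ba} grows like $(\alpha-1)^{-1}$, and \cite{BEH} describes the problem on general open sets as open. We have not used \cite{BO}. Corollary \ref{cor:KP}(ii) covers that situation, but the substance of Theorem \ref{thm:Main} is that \eqref{Garding} can be dropped altogether.

Outside the class of sectorial forms, the model result is the parabolic Kato estimate of Auscher, Egert and Nystr\"om \cite{AEN}. There, coercivity is restored by the Hilbert transform in time. The kinetic problem is studied in \cite{Ny}. For complex potentials with a controlled gradient, Almog and Helffer \cite{AH} restore coercivity by a multiplier built from $V$. Such explicit multipliers depend on smoothness that a locally integrable potential does not have, and \eqref{Hidden} is our substitute for them. We know of no earlier description of $D(\sqrt{L+V})$ for general accretive $V$, even when $A=I$.

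Several ingredients come from elsewhere. The construction of $L+V$ in Section \ref{sec:Prelim} is in the spirit of Kato \cite{K78} and Brezis and Kato \cite{BK}, and the truncation in Lemma \ref{lem:Trunc} goes back to Brezis and Browder \cite{BB}. Splittings $V=\dv Z+q$ were used by Maz'ya and Verbitsky \cite{MV} to characterise the potentials that are form bounded relative to $-\Delta$. Here they describe a square root domain for potentials that need not be form bounded. The function $m$ plays the part of Shen's auxiliary function \cite{Sh} for reverse H\"older potentials. Lemma \ref{lem:Dor} is essentially due to Dorronsoro \cite{Do}, and the stopping time in Proposition \ref{prop:Carleson} to \cite{AHLMT}. The recursion in Proposition \ref{prop:Tree} is the series and parallel law for capacities on a tree. For dyadic models of Euclidean capacity, see \cite{HW,ARSW}. Obtaining a functional calculus by comparison with a self-adjoint operator is an idea found in \cite{AMN}.

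Finally, our argument is limited to scalar potentials and Dirichlet conditions. We divide by $u$ in the proof of the Hardy inequality, and we extend by zero in order to use affine approximation. The matrix potentials and first-order potentials of \cite{Ba} are not treated here.

\end{document}
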